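\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jb}[1]{\langle#1\rangle}

\begin{document}

\title[Discrete Besov spaces via moving averages]{Discrete Besov spaces via
moving averages: a short proof of the heat and Poisson characterizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abadias, De Le\'on-Contreras and Mahillo described the Besov and Zygmund
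classes on $\ZZ$ by means of the heat and Poisson semigroups of the discrete
Laplacian. We give a short, self-contained proof of their theorem, for all
$\alpha>0$ and $1\le p,q\le\infty$. One argument covers both semigroups and
every order of smoothness, and it needs no pointwise estimate of the heat
kernel.
\end{abstract}

\maketitle

\section{Introduction}

The smoothness of a function can be measured by its finite differences, or by
the derivatives of its caloric and harmonic extensions. On $\RR^n$ both
measurements lead to the Besov spaces; see Taibleson \cite{Tai} and Stein
\cite[Chapter V]{Stein}. The semigroup description is the better suited to
operators such as the fractional Laplacian.

On $\ZZ$ every $\ell^p$ sequence is smooth in both senses, so the question
concerns large scales and sequences that may grow at infinity. Abadias and De
Le\'on-Contreras \cite{AD} settled it for the H\"older and Zygmund classes, and
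Abadias, De Le\'on-Contreras and Mahillo \cite{ADM} for the whole Besov scale.
In a related direction, Bui and Duong \cite{BD} identified Hardy, Besov and
Triebel--Lizorkin spaces adapted to the discrete Laplacian with their classical
counterparts. All three papers rely on pointwise estimates for derivatives of
the discrete heat kernel.

The purpose of this note is to prove the main theorem of \cite{ADM} without
such estimates. We begin with the spaces involved.

Fix $\alpha>0$ and $1\le p,q\le\infty$. Let $\NN=\{1,2,\dots\}$, let $[\alpha]$
be the integer part of $\alpha$, and write $\delta_{right}f(n)=f(n)-f(n+1)$ for
$f:\ZZ\to\RR$. For $j\in\ZZ$ put
\[
\omega_f(j)=
\begin{cases}
\norm{\delta_{right}^{[\alpha]}f(\cdot+j)-\delta_{right}^{[\alpha]}f}_p,
 &\alpha\notin\NN,\\[3pt]
\norm{\delta_{right}^{\alpha-1}f(\cdot+j)-2\delta_{right}^{\alpha-1}f
 +\delta_{right}^{\alpha-1}f(\cdot-j)}_p, &\alpha\in\NN.
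\end{cases}
\]
Let $\theta=\alpha-[\alpha]$ in the first case and $\theta=1$ in the second.
Consider the \emph{difference condition}
\begin{equation}\label{diff}
\sum_{j\ne0}\Big(\frac{\omega_f(j)}{|j|^\theta}\Big)^q\frac1{|j|}<\infty
\qquad\Big(\ \sup_{j\ne0}\frac{\omega_f(j)}{|j|^\theta}<\infty
\ \text{ if }q=\infty\Big)
\end{equation}
and the \emph{size condition}
\begin{equation}\label{size}
\frac{f}{1+|\cdot|^\alpha}\in\ell^q(\ZZ,\mu),
\qquad\text{where }\ \mu(\{n\})=\frac1{1+|n|}.
\end{equation}
For $\alpha\notin\NN$, the \emph{discrete Besov space} $C^{\alpha,p,q}(\ZZ)$ is
defined by \eqref{diff} alone. For $\alpha\in\NN$, the \emph{Zygmund class}
$Z^{\alpha,p,q}(\ZZ)$ is defined by \eqref{diff} and \eqref{size} together.

The discrete Laplacian is $\Delta_df(n)=f(n+1)-2f(n)+f(n-1)$. Its heat
semigroup $e^{t\Delta_d}$ acts by convolution with
\[
G(t,n)=e^{-2t}I_n(2t)=e^{-2t}\sum_{b\ge0}\frac{t^{2b+|n|}}{b!\,(b+|n|)!},
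\]
and its Poisson semigroup is
\begin{equation}\label{sub}
e^{-y\sqrt{-\Delta_d}}f(n)=\int_0^\infty\eta_y(t)\,e^{t\Delta_d}f(n)\,dt,
\qquad \eta_y(t)=\frac{y}{2\sqrt\pi}\,t^{-3/2}e^{-y^2/(4t)}.
\end{equation}
For a family of sequences $F(t)$, $t>0$, let $\norm{F}_{p,q}\in[0,\infty]$ be
the norm of $t\mapsto\norm{F(t)}_p$ in $L^q((0,\infty),dt/t)$. The heat and
Poisson Besov spaces are
\begin{align*}
\Lambda_H^{\alpha,p,q}&=\Big\{f:\ \text{\eqref{size} holds, }\
 \norm{t^{k-\alpha/2}\partial_t^ke^{t\Delta_d}f}_{p,q}<\infty
 \text{ for }k=[\alpha/2]+1\Big\},\\
\Lambda_P^{\alpha,p,q}&=\Big\{f:\ \sum_{n\in\ZZ}\frac{|f(n)|}{1+n^2}<\infty,\
 \norm{y^{k-\alpha}\partial_y^ke^{-y\sqrt{-\Delta_d}}f}_{p,q}<\infty
 \text{ for }k=[\alpha]+1\Big\}.
\end{align*}

\begin{theorem}[{\cite[Theorem 1.1]{ADM}}]\label{main}
The following statements hold for all $\alpha>0$ and $1\le p,q\le\infty$.
\begin{enumerate}
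\item[(A)] The space $\Lambda_H^{\alpha,p,q}$ equals
 \begin{enumerate}
 \item[(A1)] $C^{\alpha,p,q}(\ZZ)$ when $\alpha\notin\NN$;
 \item[(A2)] $Z^{\alpha,p,q}(\ZZ)$ when $\alpha\in\NN$.
 \end{enumerate}
\item[(B)] For every $f:\ZZ\to\RR$ with $\sum_n|f(n)|/(1+n^2)<\infty$,
 \begin{enumerate}
 \item[(B1)] $f\in C^{\alpha,p,q}(\ZZ)\iff f\in\Lambda_H^{\alpha,p,q}
  \iff f\in\Lambda_P^{\alpha,p,q}$ when $\alpha\notin\NN$;
 \item[(B2)] $f\in Z^{\alpha,p,q}(\ZZ)\iff f\in\Lambda_H^{\alpha,p,q}
  \iff f\in\Lambda_P^{\alpha,p,q}$ when $\alpha\in\NN$.
 \end{enumerate}
\end{enumerate}
\end{theorem}

Our starting point is that a difference of step $j$ is $j$ times a moving
average of differences of step one. Thus \eqref{diff} prescribes a rate of
decay for the moving averages of the single sequence
$\delta_{right}^{[\alpha]+1}f$. A semigroup is another way of averaging that
sequence. An absorption argument transfers the rate from the moving averages to
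the semigroup (Proposition \ref{direct}), and Taylor's formula transfers it
back (Proposition \ref{converse}). The only estimate required of the heat
kernel is $\norm{\delta_{right}G(t,\cdot)}_1\le t^{-1/2}$, which takes one
application of the Cauchy--Schwarz inequality.

In comparison with \cite{ADM}, this removes the Bessel function estimates
(Lemma 2.1 there), the weighted bounds for the heat semigroup (Lemmata 2.4 and
2.5), the separate ranges $0<\alpha<1$ and $0<\alpha<2$, the induction on
$\alpha$ (Theorems 3.9 and 3.10), and the results imported from \cite{AD}.

The individual devices have precedents. The gradient bound is known up to a
constant \cite[Theorem 4.3]{AGMP}, \cite[Lemma 2.6]{AD}, and the variance
computation by which we obtain it is that of Chernoff's $\sqrt n$ lemma
\cite{Ch}. In Lemma \ref{poisson}, the kernel of $\sqrt{-\Delta_d}$ is a
special case of those in \cite{CRSTV}, and the bound for $\partial_y\eta_y$ is
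also used in \cite{AD}. That a norm of negative order does not depend on the
mollifier is a familiar principle, see for instance \cite[Lemma A.3]{OW}, and
absorption is a standard tool for such comparisons. Integration in the
semigroup parameter followed by Hardy's inequality is classical \cite{BB,Tai}.
Finally, rates of decay of moving averages are a theme of mean ergodic theory
\cite{BW,GHT}, and the cut-off in Proposition \ref{converse} is modelled on the
usual proof of the mean ergodic theorem. All that we need of these facts is
proved below.

Section \ref{sec:semigroups} contains the bounds for the two semigroups and a
lemma on the growth of sequences. Theorem \ref{main} is proved in Section
\ref{sec:char}, and Section \ref{sec:app} records two Hardy inequalities. The
letter $C$ stands for positive numbers that depend at most on $\alpha$.

\section{The discrete heat and Poisson semigroups}\label{sec:semigroups}

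\subsection{Some elementary facts}

We use the shift $\tau f(n)=f(n+1)$, the difference
$D=\tau-I=-\delta_{right}$, and the moving averages
\[
M_j=\frac1j\,(I+\tau+\dots+\tau^{j-1}),\qquad j\in\NN.
\]
The operator norm on $\ell^p=\ell^p(\ZZ)$ is written $\norm{\cdot}$, so that
$\norm{M_j}\le1$. We have $\Delta_d=\tau^{-1}D^2$ and
\begin{equation}\label{avg}
\tau^j-I=jM_jD,\qquad I-M_j=-\frac1j\sum_{i=1}^{j-1}iM_iD.
\end{equation}

Put $\jb n=1+|n|$. For $\gamma\ge2$, let $X_\gamma$ be the Banach space of
sequences with finite norm $\sum_n\jb n^{-\gamma}|f(n)|$. It contains $\ell^p$
continuously, and $\tau^{\pm1}$ and the point evaluations are bounded on it. We
shall realize both semigroups as exponential series of bounded operators on
such a space. This justifies the semigroup law, differentiation in time and
commutation with $\tau$ for all the sequences that we consider.

\subsection{The heat semigroup}

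\begin{lemma}\label{heat}
On $X_\gamma$, the exponential series $e^{t\Delta_d}$ is convolution with
$G(t,\cdot)$. Moreover,
\[
\norm{e^{t\Delta_d}}\le1,\qquad\norm{De^{t\Delta_d}}\le t^{-1/2},\qquad
\norm{\Delta_de^{t\Delta_d}}\le 2/t,\qquad t>0.
\]
\end{lemma}

\begin{proof}
Let $\rho_t(a)=e^{-t}t^a/a!$, $a\ge0$, be the Poisson distribution, whose mean
and variance equal $t$. Since $\Delta_d=(\tau-I)+(\tau^{-1}-I)$,
\begin{equation}\label{factor}
e^{t\Delta_d}=e^{tD}e^{t(\tau^{-1}-I)}
=\Big(\sum_{a\ge0}\rho_t(a)\tau^a\Big)\Big(\sum_{b\ge0}\rho_t(b)\tau^{-b}\Big).
\end{equation}
The coefficient of $\tau^{\pm n}$ is $G(t,n)$, and both factors are
contractions on $\ell^p$. From
$De^{tD}=\partial_te^{tD}=\sum_a\frac{a-t}{t}\rho_t(a)\tau^a$ and the
Cauchy--Schwarz inequality,
\[
\norm{De^{t\Delta_d}}\le\frac1t\sum_{a\ge0}|a-t|\,\rho_t(a)\le t^{-1/2}.
\]
Lastly, $\Delta_de^{t\Delta_d}=\tau^{-1}(De^{t\Delta_d/2})^2$.
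\end{proof}

\subsection{The Poisson semigroup}

\begin{lemma}\label{poisson}
There is a convolution operator $\LL$, bounded on $X_2$ and on $\ell^p$, with
$\LL^2=-\Delta_d$ and the following properties.
\begin{enumerate}
\item[(i)] For $f\in X_2$, the integral \eqref{sub} converges absolutely and
equals $e^{-y\LL}f(n)$.
\item[(ii)] $\norm{e^{-y\LL}}\le1$ and
$\norm{De^{-y\LL}}+\norm{\LL e^{-y\LL}}\le C/y$ for $y>0$.
\item[(iii)] $\LL e^{-y\LL}f(n)\to0$ as $y\to\infty$, for $f\in X_2$ and
$n\in\ZZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\LL f=\kappa*f$, where $\kappa(n)=\frac{4}{\pi(1-4n^2)}$ are the Fourier
coefficients of $\lambda(\xi)=2|\sin(\xi/2)|$. The weight $w(n)=\jb n^{-2}$
satisfies $w(i)w(n-i)\le4w(n)\big(w(i)+w(n-i)\big)$, and hence $w*w\le Cw$. As
$|\kappa|\le Cw$, the operator $\LL$ is bounded on $X_2$ and on $\ell^p$, and
the convolution powers of its kernel satisfy $|\kappa|^{*i}\le C^iw$. Therefore
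$e^{-y\LL}$ acts on $X_2$ by convolution with $\sum_i(-y)^i\kappa^{*i}/i!$,
whose Fourier series is $e^{-y\lambda}$. Also $\LL^2=-\Delta_d$, because
$\lambda(\xi)^2=2-2\cos\xi$.

By \eqref{factor}, $G(t,\cdot)$ has Fourier series $e^{-t\lambda^2}$. The
scalar subordination formula
$\int_0^\infty\eta_y(t)e^{-t\lambda^2}dt=e^{-y\lambda}$, $\lambda\ge0$, then
shows that the kernel of $e^{-y\LL}$ is
$\int_0^\infty\eta_y(t)G(t,\cdot)\,dt$. The integrand is nonnegative, so (i)
follows from the theorems of Tonelli and Fubini.

Since $\int_0^\infty\eta_y(t)\,dt=1$ and
$\int_0^\infty\eta_y(t)t^{-1/2}dt=2/(\sqrt\pi\,y)$, Lemma \ref{heat} gives the
bounds for $e^{-y\LL}$ and $De^{-y\LL}$. Next,
\[
|\partial_y\eta_y(t)|
=\frac{t^{-3/2}}{2\sqrt\pi}\,\Big|1-\frac{y^2}{2t}\Big|\,e^{-y^2/(4t)}
\le C\,\frac{t^{-3/2}}{4\sqrt\pi}\,e^{-y^2/(16t)}=\frac Cy\,\eta_{y/2}(t),
\]
and this majorant decreases to $0$ as $y$ increases to $\infty$. We may thus
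differentiate \eqref{sub} under the integral sign, which yields
\[
|\LL e^{-y\LL}f(n)|
\le\int_0^\infty\frac Cy\,\eta_{y/2}(t)\,e^{t\Delta_d}|f|(n)\,dt
=\frac Cy\,e^{-y\LL/2}|f|(n).
\]
The last expression gives the remaining bound in (ii). Dominated convergence in
the integral gives (iii).
\end{proof}

\subsection{Size conditions}

For $\gamma>0$ let $E_\gamma=\{h:\jb{\cdot}^{-\gamma}h\in\ell^q(\ZZ,\mu)\}$, a
space that contains the constants. Condition \eqref{size} says that
$f\in E_\alpha$, and \eqref{diff} says that $\omega_f\in E_\theta$. Elements of
$E_\alpha$ are $O(\jb n^{\alpha+1})$, so $E_\alpha\subset X_{\alpha+3}$. We set
\[
\HH h(n)=\sum_{|i|\le|n|}|h(i)|.
\]
By Hardy's inequality (Lemma \ref{hardyd}), $\HH$ maps $E_\gamma$ into
$E_{\gamma+1}$.

\begin{lemma}\label{growth}
Let $f:\ZZ\to\RR$.
\begin{enumerate}
\item[(i)] If $f\in E_\alpha$ or $f\in X_2$, then
\begin{equation}\label{small}
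\HH f(J)=o\big(J^{[\alpha]+2}\big)\qquad\text{as }J\to\infty.
\end{equation}
\item[(ii)] If $f$ satisfies \eqref{diff}, and either $\alpha\notin\NN$ or
$f\in X_2$, then $f\in E_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $f\in E_\alpha$, then $\jb{\cdot}^{-\alpha-1/q}f\in\ell^q$, and
H\"older's inequality gives
$\HH f(J)=O(J^{\alpha+1/q}J^{1-1/q})=O(J^{\alpha+1})$. If $f\in X_2$, then
$\jb J^{-2}\HH f(J)\to0$ by dominated convergence.

(ii) Suppose that $\alpha\notin\NN$ and let $l=[\alpha]$. Since
$|D^lf(n)|\le|D^lf(0)|+\omega_f(n)$, we have $D^lf\in E_{\alpha-l}$. Every
sequence satisfies $|h|\le|h(0)|+\HH(Dh)$, so $Dh\in E_\gamma$ implies
$h\in E_{\gamma+1}$. Using this $l$ times, we get $f\in E_\alpha$.

Suppose now that $\alpha\in\NN$ and $f\in X_2$. If $\alpha\ge2$, then
$X_2\subset E_\alpha$, because $\ell^1\subset\ell^q\subset\ell^q(\ZZ,\mu)$. If
$\alpha=1$, we sum the inequality $2|f(n)|\le\omega_f(j)+|f(n+j)|+|f(n-j)|$
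over $|j|\le|n|$ and obtain
\[
\jb n\,|f(n)|\le\HH\omega_f(n)+\HH f(2n).
\]
It suffices to see that both terms on the right lie in $E_2$. The first does
because $\omega_f\in E_1$. As for the second, $\jb n^{-2}\HH f(2n)$ is bounded,
and it belongs to $\ell^1(\ZZ,\mu)$ because
\[
\sum_n\jb n^{-3}\HH f(2n)=\sum_i|f(i)|\sum_{2|n|\ge|i|}\jb n^{-3}
\le C\sum_i\jb i^{-2}|f(i)|<\infty.
\]
Hence it belongs to $\ell^q(\ZZ,\mu)$.
\end{proof}

\section{Semigroup characterization of the discrete Besov spaces}
\label{sec:char}

We treat the two semigroups together. Let $T_t=e^{-tA}$, acting on $X$, where
\[
(\nu,A,X)=(2,-\Delta_d,X_{\alpha+3})\ \text{ (heat)}\qquad\text{or}\qquad
(\nu,A,X)=(1,\LL,X_2)\ \text{ (Poisson)}.
\]
In both cases $A^{2/\nu}=-\tau^{-1}D^2$ and $\norm{T_t}\le1$, and all the
operators below commute. Splitting $T_t$ into $a+b$ equal factors and using
Lemma \ref{heat} or Lemma \ref{poisson}, we find
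\begin{equation}\label{smooth}
\norm{D^aA^bT_t}\le C_{a,b}\,t^{-a/\nu-b},\qquad t>0,\quad a,b=0,1,2,\dots
\end{equation}

Let $r=1$ if $\alpha\notin\NN$ and $r=2$ if $\alpha\in\NN$, and put
\[
m=[\alpha]+1,\qquad\sigma=m-\alpha,\qquad k=[\alpha/\nu]+1,\qquad g=D^mf.
\]
Then $0<\sigma\le1$, $r-\sigma=\theta>0$ and $r\le m\le\nu k$. We shall compare
\[
N(f)=\norm{s^\sigma M_{\lceil s\rceil}^r\,g}_{p,q}\qquad\text{and}\qquad
S(f)=\norm{t^{k-\alpha/\nu}A^kT_tf}_{p,q},
\]
where $\lceil s\rceil$ is the least integer not smaller than $s$.

As $\partial_t^kT_t=(-A)^kT_t$, the quantity $S(f)$ is the one in the
definition of $\Lambda_H^{\alpha,p,q}$ or $\Lambda_P^{\alpha,p,q}$. On the
other hand, \eqref{avg} gives
\[
j^{-\theta}\omega_f(\pm j)=j^{\sigma-r}\norm{(\tau^j-I)^rD^{m-r}f}_p
=j^\sigma\norm{M_j^rg}_p,\qquad j\in\NN.
\]
The norm of $s^\sigma$ in $L^q((j-1,j],ds/s)$ is comparable to $j^\sigma$,
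uniformly in $j\in\NN$. Hence
\begin{equation}\label{reform}
f\text{ satisfies \eqref{diff}}\iff N(f)<\infty.
\end{equation}

\subsection{From differences to semigroups}

\begin{proposition}\label{direct}
If $f\in X$, then $S(f)\le CN(f)$.
\end{proposition}

\begin{proof}
We may assume that $N(f)<\infty$. Then $g\in\ell^p$, because $M_1=I$. By
\eqref{avg},
$\norm{(I-M_j^r)h}_p\le2\norm{(I-M_j)h}_p\le(j-1)\norm{Dh}_p$ for every $h$.
We write $T_tg=T_tM_j^rg+(I-M_j^r)T_tg$ and apply \eqref{smooth} to
$DT_{t/2}$. This gives, with an absolute constant $C_0$,
\[
\norm{T_tg}_p\le\norm{M_j^rg}_p+C_0\,(j-1)\,t^{-1/\nu}\norm{T_{t/2}g}_p .
\]
Take $\varepsilon=1/(4C_0)$ and $j=\lceil\varepsilon t^{1/\nu}\rceil$, so that
\[
\norm{T_tg}_p\le\norm{M^r_{\lceil\varepsilon t^{1/\nu}\rceil}\,g}_p
+\tfrac14\norm{T_{t/2}g}_p,\qquad t>0.
\]
Let $B_R$ be the norm of $t^{\sigma/\nu}\norm{T_tg}_p$ in $L^q((0,R),dt/t)$. It
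is finite, since $g\in\ell^p$ and $\sigma>0$. Multiplying the last inequality
by $t^{\sigma/\nu}$ and taking norms, we get
\[
B_R\le\nu^{1/q}\varepsilon^{-\sigma}N(f)+\tfrac14\,2^{\sigma/\nu}B_{R/2}
\le CN(f)+\tfrac12B_R.
\]
We absorb the last term and let $R\to\infty$ to obtain
$\norm{t^{\sigma/\nu}T_tg}_{p,q}\le CN(f)$.

Let $b\in\{k,k+1\}$ be such that $\nu b$ is even. Up to a sign and a shift,
$A^b$ equals $D^{\nu b}$. So \eqref{smooth} gives
$\norm{A^bT_tf}_p=\norm{D^{\nu b-m}T_tg}_p\le Ct^{m/\nu-b}\norm{T_{t/2}g}_p$,
and therefore
\begin{equation}\label{even}
\norm{t^{b-\alpha/\nu}A^bT_tf}_{p,q}\le CN(f).
\end{equation}
If $\nu k$ is even, we take $b=k$ and are done. Otherwise $\nu=1$ and $k=m$ is
odd. Lemma \ref{poisson}(iii), applied to $A^{k-1}f\in X_2$, then shows that
$A^kT_tf(n)=\int_t^\infty A^{k+1}T_uf(n)\,du$. Consequently
\[
t^{k-\alpha}\norm{A^kT_tf}_p\le\int_t^\infty\Big(\frac tu\Big)^{\sigma}
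u^{k+1-\alpha}\norm{A^{k+1}T_uf}_p\,\frac{du}u,
\]
and the result follows from Lemma \ref{hardyc} and \eqref{even} with $b=k+1$.
\end{proof}

\subsection{From semigroups to differences}

\begin{proposition}\label{converse}
If $f\in X$ satisfies \eqref{small}, then $N(f)\le CS(f)$.
\end{proposition}

\begin{proof}
We may assume that $S(f)<\infty$. We first show that
\begin{equation}\label{repr}
\norm{M_j^rg}_p\le C\int_0^\infty u^k\norm{M_j^rA^kT_ug}_p\,\frac{du}u,
\qquad j\in\NN.
\end{equation}
For $h\in X$ we have Taylor's formula
\begin{equation}\label{taylor}
h=\sum_{i=0}^{k-1}\frac{t^i}{i!}A^iT_th
+\frac1{(k-1)!}\int_0^tu^kA^kT_uh\,\frac{du}u,
\end{equation}
as one checks by differentiating in $t$. To make the sum vanish at infinity, we
apply it to
\[
h=W_JM_j^rg,\qquad\text{where}\quad W_J=(I-M_J^{m+1})^{2k},\quad J\in\NN.
\]
By \eqref{avg}, $W_J$ is a polynomial in $\tau$ times
$D^{2k}=(-\tau)^kA^{2k/\nu}$. Thus $W_J=V_JA^k$, with $V_J$ a convolution
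operator bounded on $\ell^p$. Since $S(f)<\infty$, there is $t_0>0$ such that
$F=A^kT_{t_0}f\in\ell^p$. For $t\ge2t_0$ and $0\le i<k$, \eqref{smooth} gives
\[
t^i\norm{A^iT_th}_p=t^i\norm{V_JM_j^rD^mA^iT_{t-t_0}F}_p
\le C\,t^{-m/\nu}\norm{V_J}\,\norm{F}_p .
\]
Letting $t\to\infty$ in \eqref{taylor} and using $\norm{W_J}\le4^k$, we see
that $\norm{M_j^rW_Jg}_p$ is bounded by the right-hand side of \eqref{repr},
with $C$ independent of $J$.

By Fatou's lemma, \eqref{repr} follows if $W_Jg\to g$ pointwise as
$J\to\infty$. Now $M_J^mD^m=J^{-m}(\tau^J-I)^m$ by \eqref{avg}, so
\[
g-W_Jg=J^{-m}\Big[(\tau^J-I)^m\sum_{i=0}^{2k-1}(I-M_J^{m+1})^i\Big]M_Jf .
\]
The bracket is a polynomial in $\tau$ of degree at most $CJ$, and the absolute
values of its coefficients add up to at most $2^m4^k$. Hence
\[
|g(n)-W_Jg(n)|\le CJ^{-m-1}\sum_{|i|\le|n|+CJ}|f(i)|,
\]
which tends to $0$ by \eqref{small}. This proves \eqref{repr}.

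It remains to estimate the integrand in \eqref{repr}, which we factor as
$M_j^rA^kT_ug=(M_j^rD^mT_{u/2})\,A^kT_{u/2}f$. Combining \eqref{smooth} first
with $\norm{M_j}\le1$, and then with $M_j^rD^m=j^{-r}(\tau^j-I)^rD^{m-r}$, we
get
\[
\norm{M_j^rD^mT_{u/2}}\le Cu^{-m/\nu}\min\{1,\ j^{-r}u^{r/\nu}\}.
\]
For $j=\lceil t^{1/\nu}\rceil$, inequality \eqref{repr} therefore yields
\[
t^{\sigma/\nu}\norm{M^r_{\lceil t^{1/\nu}\rceil}\,g}_p
\le C\int_0^\infty\min\Big\{\Big(\frac tu\Big)^{\sigma/\nu},
\Big(\frac ut\Big)^{(r-\sigma)/\nu}\Big\}\,
u^{k-\alpha/\nu}\norm{A^kT_{u/2}f}_p\,\frac{du}u .
\]
Both exponents in the minimum are positive. Taking norms in
$L^q((0,\infty),dt/t)$ and applying Lemma \ref{hardyc}, we obtain
$N(f)\le CS(f)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{reform}, Lemma \ref{growth}(i) and Propositions \ref{direct} and
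\ref{converse}, condition \eqref{diff} is equivalent to $S(f)<\infty$, for
$f\in E_\alpha$ in the heat case and for $f\in X_2$ in the Poisson case. That
is,
\[
\Lambda_H^{\alpha,p,q}=\{f\in E_\alpha:\text{\eqref{diff} holds}\},\qquad
\Lambda_P^{\alpha,p,q}=\{f\in X_2:\text{\eqref{diff} holds}\}.
\]
For $\alpha\in\NN$, the first identity is (A2). For $\alpha\notin\NN$,
condition \eqref{diff} already implies $f\in E_\alpha$ by Lemma
\ref{growth}(ii), and we get (A1). The same lemma shows that every $f\in X_2$
satisfying \eqref{diff} lies in $E_\alpha$, whatever $\alpha$ is. Hence
$\Lambda_P^{\alpha,p,q}=\Lambda_H^{\alpha,p,q}\cap X_2$, which together with
(A) gives (B1) and (B2).
\end{proof}

\begin{remark}
The constants in the equivalence of $N(f)$ and $S(f)$ do not depend on $p$ or
$q$. Hypothesis \eqref{small} cannot be dropped from Proposition
\ref{converse}: in the heat case with $0<\alpha<1$, the sequence $f(n)=n$ has
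$S(f)=0$ and $N(f)=\infty$.
\end{remark}

\section{Appendix}\label{sec:app}

The two classical Hardy inequalities used above are cases of Schur's test. Let
$K\ge0$ be a measurable kernel on a $\sigma$-finite measure space, whose
integral in each variable is at most $B$. Then the operator with kernel $K$ has
norm at most $B$ on $L^q$, $1\le q\le\infty$. For $q=\infty$ this is clear. For
$q<\infty$ it follows by integrating H\"older's inequality
$(\int K\varphi)^q\le B^{q-1}\int K\varphi^q$, $\varphi\ge0$.

\begin{lemma}\label{hardyc}
For $a,b>0$, the operator
\[
\varphi\longmapsto\int_0^\infty\min\{(t/u)^a,(u/t)^b\}\,\varphi(u)\,\frac{du}u
\]
has norm at most $1/a+1/b$ on $L^q((0,\infty),dt/t)$.
\end{lemma}

\begin{proof}
The kernel has integral $1/a+1/b$ in each variable.
\end{proof}

\begin{lemma}\label{hardyd}
If $\gamma>0$ and $h\in E_\gamma$, then $\HH h\in E_{\gamma+1}$.
\end{lemma}

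\begin{proof}
Let $K(n,i)=(\jb i/\jb n)^{\gamma+1}$ for $|i|\le|n|$, and $K(n,i)=0$
otherwise. The operator with kernel $K$ on $(\ZZ,\mu)$ sends
$\jb{\cdot}^{-\gamma}|h|$ to $\jb{\cdot}^{-\gamma-1}\HH h$. The two integrals
in Schur's test are
\[
\jb n^{-\gamma-1}\sum_{|i|\le|n|}\jb i^\gamma\le2
\qquad\text{and}\qquad
\jb i^{\gamma+1}\sum_{|n|\ge|i|}\jb n^{-\gamma-2}\le4.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} L. Abadias and M. De Le\'on-Contreras, \emph{Discrete H\"older
spaces and their characterization via semigroups associated with the discrete
Laplacian and kernel estimates}, J. Evol. Equ. \textbf{22} (2022), Paper 91.

\bibitem{ADM} L. Abadias, M. De Le\'on-Contreras and A. Mahillo,
\emph{Discrete Besov spaces via semigroups associated to the discrete Laplacian
and regularity of non-local operators}, arXiv:2403.09821. Published in revised
form as \emph{End-point maximal regularity for the discrete parabolic Cauchy
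problem and regularity of non-local operators in discrete Besov spaces},
J. Differential Equations \textbf{440} (2025), 113465. Numbering and
comparisons here refer to the preprint of March 2024.

\bibitem{AGMP} L. Abadias, J. Gonz\'alez-Camus, P. J. Miana and J. C. Pozo,
\emph{Large time behaviour for the heat equation on $\ZZ$, moments and decay
rates}, J. Math. Anal. Appl. \textbf{500} (2021), 125137.

\bibitem{BD} T. A. Bui and X. T. Duong, \emph{Hardy spaces, Besov spaces and
Triebel--Lizorkin spaces associated with a discrete Laplacian and
applications}, arXiv:2411.19399.

\bibitem{BB} P. L. Butzer and H. Berens, \emph{Semi-Groups of Operators and
Approximation}, Springer, 1967.

\bibitem{BW} P. L. Butzer and U. Westphal, \emph{The mean ergodic theorem and
saturation}, Indiana Univ. Math. J. \textbf{20} (1971), 1163--1174.

\bibitem{Ch} P. R. Chernoff, \emph{Note on product formulas for operator
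semigroups}, J. Funct. Anal. \textbf{2} (1968), 238--242.

\bibitem{CRSTV} \'O. Ciaurri, L. Roncal, P. R. Stinga, J. L. Torrea and
J. L. Varona, \emph{Nonlocal discrete diffusion equations and the fractional
discrete Laplacian, regularity and applications}, Adv. Math. \textbf{330}
(2018), 688--738.

\bibitem{GHT} A. Gomilko, M. Haase and Yu. Tomilov, \emph{Bernstein functions
and rates in mean ergodic theorems for operator semigroups}, arXiv:1112.0286.

\bibitem{OW} F. Otto and H. Weber, \emph{Quasilinear SPDEs via rough paths},
arXiv:1605.09744.

\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability
Properties of Functions}, Princeton University Press, 1970.

\bibitem{Tai} M. H. Taibleson, \emph{On the theory of Lipschitz spaces of
distributions on Euclidean $n$-space. I. Principal properties}, J. Math. Mech.
\textbf{13} (1964), 407--479.

\end{thebibliography}

\end{document}
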